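\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[all]{xy}

\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\Pw}{\mathcal P}
\newcommand{\bX}{\mathbf X}
\newcommand{\BB}{\mathbb B}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Grp}{\mathrm{Grp}}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\title[Calculus without basepoints or stability]{Discrete and excisive Taylor towers\\ without basepoints or stability}
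\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bauer, Johnson and McCarthy constructed a tower of degree $n$ approximations $\Gamma_nF$ for a functor $F$ from an unbased category to spectra, and showed that it agrees with Goodwillie's tower $P_nF$ when $F$ commutes with realizations. We construct $\Gamma_nF$ for targets that are neither stable nor pointed, and extend the comparison to functors with values in spaces, or in any hypercomplete $\infty$-topos, that satisfy a filling condition. The condition cannot be dropped, but it is automatic for functors to simplicial groups, rings and Lie algebras. For functors that do not commute with realizations, the two towers have been asserted to agree at the initial object. We show that this is false, and determine exactly the source categories for which it holds. Goodwillie's tower can nevertheless be recovered for every functor, by iterating the discrete construction. Two iterations suffice for all space-valued functors that commute with realizations, one does not, and no finite number suffices in general.
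\end{abstract}

\maketitle

\section{Introduction}

Goodwillie's calculus \cite{G3} assigns to a homotopy functor $F$ a tower of $n$-excisive approximations $P_nF$. An older notion of polynomial behavior, going back to Eilenberg and Mac Lane, asks only that the $(n+1)$st cross effect vanish. Such a functor is said to have degree $n$. This condition involves coproducts and no other colimits, so it is useful to know when the two notions lead to the same approximations.

Johnson and McCarthy \cite{JM} built degree $n$ approximations from a cotriple, for pointed sources and abelian targets. Their work has been extended in two directions. Mauer-Oats \cite{MO} allowed an unstable target but kept the basepoints. He treated reduced functors from based spaces to based spaces with connected or group values, and identified the fiber of $F\to P_nF$ with a cotriple resolution when $F$ commutes with realizations. Bauer, Johnson and McCarthy \cite{BJM} removed the basepoints from the source but required a stable target. Their source is the category $\C_f$ of factorizations of a map $f:A\to B$ in a simplicial model category. For a functor $F$ from $\C_f$ to spectra they construct a universal degree $n$ approximation $\Gamma_nF$, and they state two comparison results:
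\begin{enumerate}
\item[(I)] if $F$ commutes with realizations, then $\Gamma_nF\simeq P_nF$ \cite[Theorem 6.5, Corollary 6.8]{BJM};
\item[(II)] for every $F$, $\Gamma_nF(A)\simeq P_nF(A)$ \cite[Theorem 6.9]{BJM}.
\end{enumerate}
The later treatments of this tower in \cite{Chain} and \cite{BBGJS} also use stable targets. In this paper we remove the stability hypothesis from (I), show that (II) is false, and replace (II) by a statement that holds for all functors.

The first task is to define $\Gamma_nF$, since the cofiber used in \cite{BJM} is not suitable unstably. We say that $F$ has degree $n$ if it takes the cubes that define the $(n+1)$st cross effect to cartesian cubes. For space-valued functors this is an orthogonality condition \cite[\S 3.2]{ABFJ}, so on a small source a universal approximation exists for formal reasons. To compare it with $P_nF$ we need a formula. We obtain one by resolving the joins in Goodwillie's functor $T_nF$ by coproducts, and taking the limit before realizing. The result is a functor $\Theta_nF$.

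\vskip .1in
\noindent{\bf Theorem \ref{t:gamma}.} {\it Suppose that $\C$ has finite coproducts and a terminal object, and that $\D$ has realizations, finite limits, and sequential colimits that commute with finite limits. For every $F:\C\to\D$, the functor $\Gamma_nF=\colim_k\Theta_n^kF$ is the universal degree $n$ approximation to $F$.}
\vskip .1in

For spectra this recovers the tower of \cite{BJM}. Unstably, $\Theta_n$ and $T_n$ differ because realizations do not commute with finite limits. We control this with a $\pi_0$-surjectivity condition, which we express by saying that $F$ \emph{fills split cubes}. It holds if $F$ has group values, and it holds if $F(X)\to F(B)$ has connected fibers whenever $X\to B$ has a section. The main point is that, for functors commuting with realizations, it is inherited by $T_nF$.

\vskip .1in
\noindent{\bf Theorem \ref{t:main}, Corollaries \ref{c:algebraic} and \ref{c:segal}.} {\it Let $\C$ have finite colimits and a terminal object. Let $F$ be a functor from $\C$ to spaces, or to a hypercomplete $\infty$-topos, that commutes with finite realizations and fills split cubes. Then $\Gamma_nF\simeq P_nF$ for all $n$, and $F$ has degree $n$ if and only if it is $n$-excisive. For functors to simplicial groups, rings or Lie algebras, or to algebras over an operad in spectra, commutation with finite realizations is the only hypothesis needed.}
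\vskip .1in

The case $n=1$ contains Segal's theorem that a very special $\Gamma$-space is an infinite loop space \cite{Se}. For group-valued functors we also extend the cotriple description of the remainder, given in \cite[Theorem 6.5]{BJM} and in \cite{MO}, to this setting (Theorem \ref{t:cotriple}).

Statement (II) fails for zeroth homology on unbased spaces (Example \ref{e:H0}). In fact it is valid for all functors only when both of its sides are trivial.

\vskip .1in
\noindent{\bf Theorem \ref{t:dichotomy}.} {\it Fix $n\geq1$. The map $\Gamma_nF(A)\to P_nF(A)$ is an equivalence for all functors $F$ from $\C$ to spectra if and only if every functor from $\C$ to abelian groups that preserves finite coproducts vanishes at $B$. In that case both sides are always $F(B)$.}
\vskip .1in

For spaces, the condition says that $f:A\to B$ is acyclic. In \cite[Theorem 6.13]{BJM}, (II) is used to describe $P_nF(X)$ as the value at $X$ of the discrete approximation formed with $X$ as initial object. Write $W_nF(X)$ for that value. This description becomes correct when it is iterated.

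\vskip .1in
\noindent{\bf Theorem \ref{t:iterate}, Examples \ref{e:subsets} and \ref{e:infinite}.} {\it For every functor $F$ one has $P_nF\simeq\colim_kW_n^kF$. If $F$ takes values in a hypercomplete $\infty$-topos and commutes with finite realizations, then $P_nF\simeq W_n^2F$, with no filling hypothesis. For each $n\geq1$, the colimit cannot be replaced by a finite stage in the first statement, and $W_n^2$ cannot be replaced by $W_n$ in the second.}
\vskip .1in

Section 2 fixes conventions and lists the results that we quote. The tower is constructed in Section 3, and the filling condition is studied in Section 4. Section 5 contains the comparison theorem. Section 6 treats the value at the initial object and the functors $W_n$.

\section{Prerequisites}

We use the language of $\infty$-categories \cite{HTT}, so all limits and colimits are homotopy invariant. We fix universes in which our functor categories are defined.

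\subsection{The setting}
Unless we say otherwise, $\C$ is an $\infty$-category with finite colimits and a terminal object $B$, and $A$ is its initial object. The $\infty$-category underlying $\C_f$ is an example. We write $\C^+$ for the full subcategory of objects $X$ that receive a map from $B$. Any such map is a section of $X\to B$.

A \emph{target} is an $\infty$-category $\D$ with finite limits, sequential colimits and realizations of simplicial objects, in which sequential colimits commute with finite limits. A functor between targets is \emph{admissible} if it preserves these three constructions. We write $\Sp$ for spectra and $\Fin$ for finite sets.

For a finite set or finite space $K$, let $X\otimes K$ be the colimit of the constant $K$-diagram at $X$. The \emph{finite} simplicial objects of $\C$ are those generated under finite colimits by the objects $[k]\mapsto X\otimes\Delta^m_k$. Their realizations exist in $\C$. If $X_\bullet$ is finite and $K_\bullet$ is a finite simplicial set, then $[k]\mapsto X_k\otimes K_k$ is finite, with realization $|X_\bullet|\otimes|K_\bullet|$. A functor $F$ \emph{commutes with finite realizations} if $|F(X_\bullet)|\to F(|X_\bullet|)$ is an equivalence for every finite $X_\bullet$. This is implied by the hypothesis in (I). A hypothesis of this kind is used for functors between stable categories in \cite[\S 2]{BGMN}.

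\subsection{Cubical diagrams and Goodwillie's tower}
For a finite set $I$, an $I$-cube $\X$ is a functor on the poset $\Pw(I)$ of subsets of $I$. Put $L\X=\lim_{S\neq\emptyset}\X(S)$; this is a terminal object if $I=\emptyset$. The \emph{gap map} is $\X(\emptyset)\to L\X$, and $\X$ is \emph{cartesian} if the gap map is an equivalence. In a pointed category, the fiber of the gap map is the \emph{total fiber}. A choice of $i\in I$ displays $\X$ as a map $\X_0\to\X_1$ of $(I-\{i\})$-cubes, and
\begin{equation}\label{e:L}
L\X\simeq L\X_0\times_{L\X_1}\X_1(\emptyset).
\end{equation}
So $\X$ is cartesian exactly when the gap maps of $\X_0$ and $\X_1$ form a pullback square. In particular an equivalence of cubes is cartesian, as is any map between cartesian cubes. Also, if $\X_1\to\X_2$ and a composite $\X_0\to\X_1\to\X_2$ are cartesian, then so is $\X_0\to\X_1$.

Throughout, $J=\{0,\dots,n\}$. A functor is $n$-excisive if it takes strongly cocartesian $J$-cubes to cartesian cubes. The join $X*K$ is the pushout of $X\leftarrow X\otimes K\to B\otimes K$. It preserves pushouts and terminal objects in each variable. For a finite set $U$, it is the iterated pushout of $|U|$ copies of $X\to B$, written $B\otimes_XU$ in \cite{BJM}. For a functor $F$ from $\C$ to a target, set
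\[
T_nF(X)=\lim_{\emptyset\neq U\subseteq J}F(X*U),\qquad P_nF=\colim_kT_n^kF .
\]
We use the following facts from \cite[\S 1]{G3} and \cite[\S 6.1.1]{HA}.
\begin{enumerate}
\item[(G1)] $P_n$ is left adjoint to the inclusion of the $n$-excisive functors, and it preserves finite limits.
\item[(G2)] If $\X$ is a strongly cocartesian $J$-cube, then $F(\X)\to T_nF(\X)$ factors through a cartesian cube.
\item[(G3)] $P_n$ commutes with precomposition by functors that preserve pushouts and terminal objects, and with postcomposition by admissible functors.
\end{enumerate}

\subsection{Connected maps and Kan fibrations}
The letter $\E$ denotes a hypercomplete $\infty$-topos; the main example is spaces. We call a map in $\E$ \emph{surjective} if it is an effective epimorphism, and \emph{connected} if it is $1$-connective. For spaces, these mean that all fibers are nonempty, respectively nonempty and connected.

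We use some standard facts \cite[\S\S 6.2.3, 6.5.1, 7.2]{HTT}. Both classes of maps are closed under composition, base change and retracts. If $gh$ is surjective, so is $g$. A map between connected objects is surjective. A map with a section is connected if and only if the section is surjective. The map $Y_0\to|Y_\bullet|$ is always surjective. Finally, $\Omega$ is an equivalence from pointed connected objects to the category $\Grp(\E)$ of group objects. We write $\BB$ for its inverse. The forgetful functor $\Grp(\E)\to\E$ is conservative and admissible.

For a simplicial object $Y_\bullet$, regarded as a functor on nonempty finite ordered sets, the object of horns is
\[
Y(\Lambda^k_i)=\lim_{\emptyset\neq R\subseteq[k]-\{i\}}Y_{[k]-R}.
\]
A map $Y_\bullet\to Z_\bullet$ is a \emph{Kan fibration} if $Y_k\to Y(\Lambda^k_i)\times_{Z(\Lambda^k_i)}Z_k$ is surjective for all $k\geq1$ and $0\leq i\leq k$.

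\begin{thm}[{\cite[\S A.5.4]{SAG}; for spaces see also \cite[\S 6]{MG}}]\label{t:kan}
If $Y_\bullet\to Z_\bullet$ is a Kan fibration in $\E$, then for every map $Z'_\bullet\to Z_\bullet$ the map $|Y_\bullet\times_{Z_\bullet}Z'_\bullet|\to|Y_\bullet|\times_{|Z_\bullet|}|Z'_\bullet|$ is an equivalence.
\end{thm}

\section{A discrete Taylor tower for arbitrary targets}

In this section $\C$ need only have finite coproducts and a terminal object, and $\D$ is any target. We first describe the maps that degree $n$ functors cannot detect, and then use them to construct $\Gamma_n$.

\subsection{Degree $n$ functors}
Let $\sqcup:\C^J\to\C$ be the coproduct and $\Delta:\C\to\C^J$ the diagonal. For $\bX=(X_j)\in\C^J$ and $U\subseteq J$, let $\bX^U$ be the tuple obtained by replacing $X_j$ with $B$ for all $j\in U$. As $U$ varies, these tuples form a cube.

\begin{defn}
A functor $G:\C\to\D$ has \emph{degree $n$} if $U\mapsto G(\sqcup\bX^U)$ is cartesian for every $\bX\in\C^J$. A map $F\to F'$ is a \emph{degree $n$ equivalence} if $\Map(F',G)\to\Map(F,G)$ is an equivalence for every $G$ of degree $n$.
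\end{defn}

For stable $\D$, this notion of degree is that of \cite[Definition 3.21]{BJM}. The cubes $\sqcup\bX^U$ are strongly cocartesian, so $n$-excisive functors have degree $n$. Degree $n$ equivalences have the two-out-of-three property and are closed under those colimits that exist in $\D$.

\begin{lem}\label{l:degree}
If $G$ has degree $n$, then $G$ takes the $J$-cube formed by the coproduct of any maps $X_j\to Y_j$, $j\in J$, to a cartesian cube. Consequently $G(Y\sqcup-)$ has degree $n$ for every $Y$, and $G$ has degree $n+1$.
\end{lem}

\begin{proof}
Induct on the number of $Y_j$ that are not terminal. If there are none, this is the definition. If $Y_j$ is not terminal, replace the $j$th map by $X_j\to B$ or by $Y_j\to B$. Both replacements give cartesian cubes by induction, and the claim follows from the cancellation property after \eqref{e:L}. To treat $G(Y\sqcup-)$, take the zeroth map to be $Y\sqcup X_0\to Y\sqcup B$. The cube that tests degree $n+1$ is then a map between cartesian cubes.
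\end{proof}

Let $\partial\subseteq\C^J$ be the full subcategory of tuples with at least one terminal entry. For $H:\C^J\to\D$ put $MH(\bX)=\lim_{U\neq\emptyset}H(\bX^U)$, and let $\alpha:H\to MH$ be the gap map. Call $H$ \emph{$M$-local} if $\alpha$ is an equivalence. Thus $G$ has degree $n$ exactly when $G\circ\sqcup$ is $M$-local. The next lemma uses the adjunction between $\Delta^*$ and $\sqcup^*$ that underlies the cotriple of \cite{BJM}.

\begin{lem}\label{l:M}
The functor $M$ is left adjoint to the inclusion of the $M$-local functors. If $H\to H'$ is an equivalence on $\partial$, then $H\Delta\to H'\Delta$ is a degree $n$ equivalence.
\end{lem}

\begin{proof}
If $X_j=B$, then the cube $H(\bX^U)$ is an equivalence in direction $j$. So $\alpha$ is an equivalence on $\partial$. Since $MH$ involves only the values of $H$ on $\partial$, the functor $M$ inverts all maps that are equivalences on $\partial$, including $\alpha$. Next, a functor that is independent of one variable is $M$-local, and $MH$ is a finite limit of such functors. So $MH$ is $M$-local. The first claim now follows from \cite[Proposition 5.2.7.4]{HTT}.

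Since $\sqcup$ is left adjoint to $\Delta$, precomposition with $\Delta$ is left adjoint to precomposition with $\sqcup$. For $G$ of degree $n$ we obtain
\[
\Map(H\Delta,G)\simeq\Map(H,G\circ\sqcup)\simeq\Map(MH,G\circ\sqcup).
\]
The second claim follows because $MH\to MH'$ is an equivalence.
\end{proof}

\subsection{The construction}
Let $N_\bullet$ be the simplicial set obtained from $J\times\Delta^1$ by identifying the initial vertices. It is a star, and we identify $J$ with its set of outer vertices. For $X\in\C$ and $U\subseteq J$, let $C_\bullet(X,U)$ be the pushout of
\[
X\otimes N_\bullet\longleftarrow X\otimes U\longrightarrow B\otimes U.
\]
This pushout exists, since in each degree it is a coproduct:
\begin{equation}\label{e:Ck}
C_k(X,U)=\big(X\otimes(N_k-J)\big)\sqcup\big(\sqcup(\Delta X)^U\big).
\end{equation}
The simplicial set $N_\bullet$ is the nerve of a poset with an initial object, so it has extra degeneracies. Hence, for every functor $F$, the fold map induces an equivalence $\pi:|F(C_\bullet(X,\emptyset))|\to F(X)$.

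\begin{defn}
For $F:\C\to\D$, put
\[
\Theta_nF(X)=\Big|\lim_{\emptyset\neq U\subseteq J}F(C_\bullet(X,U))\Big|.
\]
Let $\theta_F:F\to\Theta_nF$ be $\pi^{-1}$ followed by the realization of the gap maps. Let $\Gamma_nF$ be the colimit of $F\to\Theta_nF\to\Theta_n^2F\to\cdots$, where the maps are $\theta_{\Theta_n^kF}$.
\end{defn}

\begin{thm}\label{t:gamma}
The functor $\Gamma_nF$ has degree $n$, and $F\to\Gamma_nF$ is a degree $n$ equivalence. Thus $\Gamma_n$ is left adjoint to the inclusion of the degree $n$ functors.
\end{thm}

\begin{proof}
Fix $k$, and consider the following cube of functors of $\bX\in\C^J$:
\[
U\mapsto F\Big(\big(X_0\otimes(N_k-J)\big)\sqcup\big(\sqcup\bX^U\big)\Big).
\]
Its gap map is an equivalence on $\partial$. By \eqref{e:Ck}, its restriction along $\Delta$ is $F(C_k(X,U))$. Lemma \ref{l:M} therefore shows that $\theta_F$ is a realization of degree $n$ equivalences. This applies to every $F$, so $F\to\Gamma_nF$ is a degree $n$ equivalence.

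For the first assertion we prove an analogue of (G2). Let $Z=\sqcup\bX$. The inclusions $X_j\to Z$ and $J\to N_\bullet$ give maps of cubes
\[
\sqcup\bX^U\longrightarrow\sqcup(\Delta Z)^U\longrightarrow C_\bullet(Z,U),
\]
where the first two are simplicially constant. We obtain a commutative square, natural in $\bX$:
\[
\xymatrix{
F(Z)\ar[r]^-{\alpha}\ar[d]_e & M(F\circ\sqcup)(\bX)\ar[d]\\
|F(C_\bullet(Z,\emptyset))|\ar[r] & \Theta_nF(Z).}
\]
The composite $\sqcup\bX\to\sqcup\Delta Z\to Z$ is the identity, so $e\simeq\pi^{-1}$ naturally in $\bX$. Hence $F\circ\sqcup\to(\Theta_nF)\circ\sqcup$ factors through $M(F\circ\sqcup)$. Applying this to each $\Theta_n^kF$ exhibits $(\Gamma_nF)\circ\sqcup$ as a sequential colimit of $M$-local functors. Such a colimit is $M$-local, because $M$ is a finite limit.
\end{proof}

By Lemma \ref{l:degree} and the universal property, the functors $\Gamma_nF$ form a tower under $F$. The formula has the following consequences.

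\begin{prop}\label{p:formal}
\begin{enumerate}
\item If $\phi:\C'\to\C$ preserves finite coproducts and terminal objects, and $\psi:\D\to\D'$ is admissible, then $\Gamma_n(\psi F\phi)\simeq\psi(\Gamma_nF)\phi$ under $\psi F\phi$.
\item The functor $\Gamma_nF$ depends only on the restriction of $F$ to $\C^+$. A map that is an equivalence on $\C^+$ is a degree $n$ equivalence.
\item The map $F(B)\to\Gamma_nF(B)$ is an equivalence.
\end{enumerate}
\end{prop}

\begin{proof}
The functors in (1) preserve each step of the construction. For (2), note that $C_k(X,U)\in\C^+$ when $U\neq\emptyset$, so that $\Theta_nF$ is built from the restriction of $F$ to $\C^+$. For (3), the cube $C_k(B,-)$ is constant.
\end{proof}

\begin{rem}\label{r:cotriple}
Suppose that $\D$ is pointed, and call $H:\C^J\to\D$ \emph{reduced} if it is trivial on $\partial$. Then $MH$ is trivial, so by Lemma \ref{l:M} the inclusion of the reduced functors has right adjoint $H\mapsto\fib(H\to MH)$. It follows that the cross effect
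\[
cr_{n+1}F=\fib\big(F\circ\sqcup\to M(F\circ\sqcup)\big)
\]
is right adjoint to restriction of reduced functors along $\Delta$. As in \cite[\S 3]{BJM}, this makes $\bot F=(cr_{n+1}F)\Delta$ a cotriple. By the triangle identities, the augmented simplicial object $\bot^{\bullet+1}F\to F$ acquires extra degeneracies when $cr_{n+1}$ is applied.

If $\D$ is stable, the cofiber of $|\bot^{\bullet+1}F|\to F$ therefore has degree $n$; compare \cite[Proposition 5.4]{BJM}. Each $\bot^{k+1}F\to0$ is a degree $n$ equivalence by Lemma \ref{l:M}, so this cofiber is $\Gamma_nF$. Our tower thus extends that of \cite[Definition 5.3]{BJM}.
\end{rem}

\section{Split cubes and realizations}

This section gives a condition under which the limit and the realization in $\Theta_nF$ can be interchanged. Here $\T$ is an $\infty$-category with finite coproducts and a terminal object $B$. The method descends from Moore's proof that simplicial groups are Kan complexes. Related ideas appear in the study of Mal'tsev conditions \cite{EGV,BP}, and Mauer-Oats \cite{MO} uses the sections in cross effect cubes of connected spaces and of groups for the same purpose as we do.

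\begin{defn}
Every $\emptyset$-cube is \emph{split}. For $I\neq\emptyset$, an $I$-cube is \emph{split} if, in some direction, it is a map $\X_0\to\X_1$ between split cubes that has a section as a map of cubes.
\end{defn}

No compatibility is required between the sections chosen at different stages. Every functor preserves split cubes.

\begin{lem}\label{l:split}
\begin{enumerate}
\item Every face of a split cube is split.
\item If each $X_j$ lies in $\T^+$, then $U\mapsto Y\sqcup(\sqcup\bX^U)$ is split for every $Y$.
\item If $\X$ is a split $I$-cube in $\T^+$, then the $(I\sqcup J)$-cube $(S,U)\mapsto C_k(\X(S),U)$ is split.
\item Let $\X_\bullet$ be a simplicial $I$-cube that is split in each degree, and let $\emptyset\neq V\subseteq[k]$. Then the cube
\[
(S,R)\mapsto\X_{[k]-R}(S),\qquad S\subseteq I,\quad R\subseteq[k]-V,
\]
is split.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A face of $\X_0\to\X_1$ is a face of $\X_0$, a face of $\X_1$, or a map between corresponding faces. In the last case the section restricts. Now induct on the dimension.

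(2) A section of $X_j\to B$ gives a section in direction $j$. The two faces have the same form with one variable fewer.

(3) For $I=\emptyset$, use (2) and \eqref{e:Ck}. Otherwise apply $C_k(-,U)$ to a section of $\X_0\to\X_1$ and induct on $|I|$.

(4) Induct on the size of $[k]-V$. If it is empty, the cube is $\X_k$. Otherwise choose $j\notin V$ and $v\in V$ with $|j-v|=1$. Sending $j$ to $v$ defines an order-preserving retraction $[k]-R\to[k]-R-\{j\}$, natural in $R\subseteq[k]-V-\{j\}$. It induces a section in direction $j$. The two faces in that direction are the cubes associated to $([k],V\cup\{j\})$ and to $([k]-\{j\},V)$, and these are split by induction.
\end{proof}

\begin{defn}
A functor $F:\T\to\E$ \emph{fills split cubes} if, for every split cube $\X$ of positive dimension in $\T^+$, the gap map of $F(\X)$ is surjective.
\end{defn}

\begin{prop}\label{p:examples}
Let $F:\T\to\E$. Suppose that, for some $Z\in\E$, the functor $X\mapsto F(B\sqcup X)$ lifts to the connected objects of $\E_{/Z}$ or to the group objects of $\E_{/Z}$. Then $F$ fills split cubes.
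\end{prop}

The proof rests on the next lemma.

\begin{lem}\label{l:connected}
Let $\X$ be a split cube of connected objects in an $\infty$-topos. Then $L\X$ is connected. If $\X$ is a split cube of pointed connected objects, then its total fiber is connected as well.
\end{lem}

\begin{proof}
Both claims hold in dimension $0$. In positive dimension, write $\X$ as a map of split cubes $\X_0\to\X_1$ with a section. By induction, $L\X_0\to L\X_1$ is a map between connected objects. It has a section, so it is a connected map. By \eqref{e:L}, $L\X\to\X_1(\emptyset)$ is connected, and hence $L\X$ is connected. In the pointed case, the map from the total fiber of $\X_0$ to that of $\X_1$ is connected for the same reason. Its fiber is the total fiber of $\X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:examples}]
Let $\X$ be a split cube of positive dimension in $\T^+$. A map $B\to\X(\emptyset)$ makes $\X$ a retract of $B\sqcup\X$, so it suffices to treat $\mathcal Y=F(B\sqcup\X)$. The forgetful functor $\E_{/Z}\to\E$ preserves surjections and the limit $L\mathcal Y$, so we may work over $Z$. In the connected case, the gap map is a map between connected objects, and so is surjective. In the group case, it is obtained by looping the gap map of $\BB\mathcal Y$. It is therefore a base change of the inclusion of the basepoint into the total fiber of $\BB\mathcal Y$. That inclusion is surjective by Lemma \ref{l:connected}.
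\end{proof}

We come to the interchange result. Its hypothesis does not require the sections to be simplicial maps. This matters, because the sections of $C_k(X,-)$ given by Lemma \ref{l:split} do not commute with all face maps.

\begin{prop}\label{p:interchange}
Suppose that $F:\T\to\E$ fills split cubes. Let $\X_\bullet$ be a simplicial $I$-cube in $\T^+$ that is split in each degree, and let $Q\subseteq\Pw(I)$ be nonempty and closed under passage to larger subsets.
\begin{enumerate}
\item The gap map of each positive-dimensional face of $F(\X_\bullet)$ is a Kan fibration.
\item The map $|\lim_QF(\X_\bullet)|\to\lim_Q|F(\X_\bullet)|$ is an equivalence.
\item The map $|F(\X_\bullet(\emptyset))|\to\lim_Q|F(\X_\bullet)|$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma \ref{l:split}(1), we may assume that the face is the whole cube. Write its gap map as $Y_\bullet\to Z_\bullet$, and consider the cube $(S,R)\mapsto F(\X_{[k]-R}(S))$, where $R\subseteq[k]-\{i\}$. Its limit over the pairs with $R\neq\emptyset$ is $Y(\Lambda^k_i)$. Its limit over the pairs with $S\neq\emptyset$ is $Z_k$. Its limit over the pairs satisfying both conditions is $Z(\Lambda^k_i)$. Its gap map is thus
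\[
Y_k\longrightarrow Y(\Lambda^k_i)\times_{Z(\Lambda^k_i)}Z_k,
\]
and this is surjective by Lemma \ref{l:split}(4) with $V=\{i\}$.

(2) Put $\mathcal Y=F(\X_\bullet)$ and induct on $|Q|$. The case $Q=\{I\}$ is trivial. Otherwise let $S$ be a minimal element of $Q$, and let $Q_S$ be the set of subsets strictly containing $S$. Then $Q$ is the union of the upward closed sets $Q-\{S\}$ and $Q_S\cup\{S\}$, which gives
\begin{equation}\label{e:attach}
\lim_Q\mathcal Y\simeq\Big(\lim_{Q-\{S\}}\mathcal Y\Big)\times_{\lim_{Q_S}\mathcal Y}\mathcal Y(S).
\end{equation}
The map $\mathcal Y(S)\to\lim_{Q_S}\mathcal Y$ is the gap map of a face. By (1) and Theorem \ref{t:kan}, realization preserves this pullback. The inductive hypothesis applies to $Q-\{S\}$ and to $Q_S$, and \eqref{e:attach} for the cube $|\mathcal Y|$ completes the step.

(3) One can pass from $\Pw(I)$ to $Q$ by removing one minimal element at a time. By \eqref{e:attach}, the map $\mathcal Y(\emptyset)\to\lim_Q\mathcal Y$ is a composite of base changes of gap maps of faces. So it is surjective in each degree. Its realization is then surjective, and (2) identifies the target.
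\end{proof}

\section{Comparison with Goodwillie's tower}

From now on $\C$ again has finite colimits. Since $P_nF$ has degree $n$, Theorem \ref{t:gamma} provides a natural \emph{comparison map} $\Gamma_nF\to P_nF$ under $F$. We give conditions for it to be an equivalence, and then describe the fiber of $F\to\Gamma_nF$ for group-valued functors.

\subsection{Functors that commute with finite realizations}
The hypotheses are needed only on coproducts of $B$ and the objects at which one evaluates. We state the theorem in this local form, which we use in Section 6. The global statement is the case $\T=\C$.

\begin{thm}\label{t:main}
Let $\T\subseteq\C$ be a full subcategory that contains $A$ and $B$ and is closed under finite coproducts. Let $F:\C\to\D$ be a functor to a target, and suppose that
\begin{enumerate}
\item[(a)] $|F(X_\bullet)|\to F(|X_\bullet|)$ is an equivalence for every finite simplicial object $X_\bullet$ of $\C$ whose terms lie in $\T^+$;
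\item[(b)] either $\D$ is stable, or $\D=\E$ and $F|_\T$ fills split cubes.
\end{enumerate}
Then $\Gamma_nF(X)\to P_nF(X)$ is an equivalence for all $X\in\T$ and all $n\geq0$.
\end{thm}

As in \cite[Proposition 4.11]{BJM}, the proof resolves pushouts by coproducts. Since $|N_\bullet|$ is contractible, $|C_\bullet(X,U)|\simeq X*U$. The maps $C_k(X,U)\to X*U$ therefore induce a natural map $\Theta_nF\to T_nF$ under $F$.

\begin{lem}\label{l:key}
If $F$ satisfies {\rm(a)} and {\rm(b)}, then $\Theta_nF\to T_nF$ is an equivalence on $\T^+$, and $T_nF$ satisfies {\rm(a)} and {\rm(b)}.
\end{lem}

\begin{proof}
Let $X_\bullet$ be a finite simplicial object with terms in $\T^+$, and set $D_k(U)=C_k(X_k,U)$. Each $D_\bullet(U)$ is finite, has terms in $\T^+$, and has realization $|X_\bullet|*U$. Each cube $D_k$ is split by Lemma \ref{l:split}(2). Hence
\[
|\Theta_nF(X_\bullet)|\simeq\Big|\lim_{U\neq\emptyset}F(D_\bullet(U))\Big|
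\simeq\lim_{U\neq\emptyset}|F(D_\bullet(U))|\simeq T_nF(|X_\bullet|).
\]
The first equivalence is passage to the diagonal of a bisimplicial object. The second is Proposition \ref{p:interchange}(2) when $\D=\E$; when $\D$ is stable, it holds because realization is exact. The third is (a). We have shown that the composite
\[
|\Theta_nF(X_\bullet)|\longrightarrow|T_nF(X_\bullet)|\longrightarrow T_nF(|X_\bullet|)
\]
is an equivalence. Taking $X_\bullet$ constant proves that $\Theta_nF\simeq T_nF$ on $\T^+$. So the first arrow is an equivalence for every $X_\bullet$ as above, and then so is the second. This proves (a) for $T_nF$.

It remains to prove (b) when $\D=\E$. Let $\X$ be a split $I$-cube in $\T^+$, with $I\neq\emptyset$. By Lemma \ref{l:split}(3), the simplicial cube $(S,U)\mapsto C_\bullet(\X(S),U)$ is split in each degree. Apply Proposition \ref{p:interchange}(3) to the set $Q$ of pairs with $S\neq\emptyset$ and $U\neq\emptyset$. Together with (a), it shows that
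\[
F(\X(\emptyset))\longrightarrow\lim_{S\neq\emptyset}\ \lim_{U\neq\emptyset}F(\X(S)*U)=\lim_{S\neq\emptyset}T_nF(\X(S))
\]
is surjective. This map factors through the gap map of $T_nF(\X)$, which is therefore surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Restrict $F\to\Theta_nF\to T_nF$ to $\T$. The first map becomes $\theta_{F|_\T}$, which is a degree $n$ equivalence by the proof of Theorem \ref{t:gamma}. The second is a degree $n$ equivalence by Lemma \ref{l:key} and Proposition \ref{p:formal}(2). By Lemma \ref{l:key}, the same argument applies to every $T_n^kF$. Passing to the colimit, we see that $F|_\T\to(P_nF)|_\T$ is a degree $n$ equivalence whose target has degree $n$. By Proposition \ref{p:formal}(1), the same is true of $F|_\T\to(\Gamma_nF)|_\T$. So the comparison map restricts to a degree $n$ equivalence between degree $n$ functors on $\T$, which is an equivalence.
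\end{proof}

\begin{cor}\label{c:algebraic}
Let $\D$ be a target with a jointly conservative family of admissible functors, each landing in a stable target or in some $\Grp(\E)$. If $F:\C\to\D$ commutes with finite realizations, then $\Gamma_nF\simeq P_nF$ for all $n$, and $F$ has degree $n$ if and only if it is $n$-excisive.
\end{cor}

\begin{proof}
Admissible functors commute with $\Gamma_n$ and $P_n$, by Proposition \ref{p:formal}(1) and (G3). So we may assume that $F$ has a stable target, or that it is a functor to $\E$ with group values. Now apply Theorem \ref{t:main} and Proposition \ref{p:examples}. If $F$ has degree $n$, then $F\simeq\Gamma_nF\simeq P_nF$.
\end{proof}

The corollary applies to simplicial groups, to simplicial Lie algebras, and to simplicial associative or commutative rings, by means of the underlying group. It also applies to algebras over an operad in spectra or in connective spectra. Several of these categories are not pointed.

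\begin{cor}\label{c:segal}
Let $F:\C\to\E$ commute with finite realizations. If $F$ fills split cubes, then it has degree $n$ if and only if it is $n$-excisive. Moreover, $F$ is $1$-excisive if and only if it has degree $1$ and fills split cubes.
\end{cor}

\begin{proof}
Given Theorem \ref{t:main}, we need only show that a $1$-excisive functor fills split cubes. It induces a reduced $1$-excisive functor $F'$ from the pointed category $\C_{B/}$ to the pointed objects of $\E_{/F(B)}$. Then $F'\simeq\Omega F'\Sigma$ lifts to group objects, and Proposition \ref{p:examples} applies.
\end{proof}

\begin{ex}
The identity functor of unbased spaces has degree $1$. Indeed, the fibers of $(X\sqcup *)\times_{*\sqcup *}(*\sqcup Y)$ over the two points of $*\sqcup *$ are $X$ and $Y$. This functor commutes with realizations and is not $1$-excisive. So the filling condition cannot be omitted from Theorem \ref{t:main} or from Corollary \ref{c:segal}. We do not claim that it is necessary for the towers of an individual functor to agree.
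\end{ex}

\subsection{The cotriple remainder}
For functors with values in $\Grp(\E)$, the cotriple $\bot$ of Remark \ref{r:cotriple} is defined. In \cite{BJM} it is written $\perp_{n+1}$.

\begin{thm}\label{t:cotriple}
Let $F:\C\to\Grp(\E)$ be any functor, and let $X\in\C^+$. There is a fiber sequence
\[
|\bot^{\bullet+1}F|(X)\longrightarrow F(X)\longrightarrow\Gamma_nF(X)
\]
in $\E$ whose second map is surjective. If $F$ commutes with finite realizations, its base is $P_nF(X)$.
\end{thm}

\begin{proof}
Put $E=|\bot^{\bullet+1}F|$, and let $G=\fib(\BB E\to\BB F)$ be the quotient $F/E$, regarded as a functor to $\E$. The map $F\to G$ is surjective with fiber $E$. We identify $G$ with $\Gamma_nF$ on $\C^+$. The last assertion then follows from Corollary \ref{c:algebraic}.

The bar construction gives $G\simeq|[k]\mapsto F\times(\bot^{k+1}F)^{\times k}|$. In degree $k$, the map from $F$ is the restriction along $\Delta$ of
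\[
F(X_0)\longrightarrow F(X_0)\times\big(cr_{n+1}\bot^kF(\bX)\big)^{\times k},
\]
which is an equivalence on $\partial$. By Lemma \ref{l:M}, $\Gamma_nF\simeq\Gamma_nG$.

Now let all entries of $\bX$ lie in $\C^+$. Then $U\mapsto\bot^{\bullet+1}F(\sqcup\bX^U)$ is a simplicial cube of groups that is split in each degree. Apply Proposition \ref{p:interchange}(1) and (2) to the forgetful functor $\Grp(\E)\to\E$, which fills split cubes by Proposition \ref{p:examples}. With Theorem \ref{t:kan}, this shows that realization commutes with the total fiber of this cube. The extra degeneracies of Remark \ref{r:cotriple} now give
\[
cr_{n+1}E(\bX)\simeq|cr_{n+1}\bot^{\bullet+1}F(\bX)|\simeq cr_{n+1}F(\bX).
\]
By Lemma \ref{l:connected}, the gap maps of the cubes $\BB E(\sqcup\bX^U)$ and $\BB F(\sqcup\bX^U)$ have connected targets and connected fibers. The map between these fibers is an equivalence after looping, and so is an equivalence. The two gap maps therefore form a pullback square. Taking fibers in the other direction shows that $U\mapsto G(\sqcup\bX^U)$ is cartesian.

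The proof of Lemma \ref{l:degree}, applied to maps in $\C^+$, now shows that $G(C_k(X,-))$ is cartesian for $X\in\C^+$. Thus $G\to\Theta_nG$ is an equivalence on $\C^+$. Since $\Theta_nG$ agrees with $G$ there, we may iterate, and $G\simeq\Gamma_nG$ on $\C^+$.
\end{proof}

\section{The value at the initial object}

We now consider functors that need not satisfy the hypotheses of Theorem \ref{t:main}. The first subsection determines when statement (II) of the introduction holds. The second recovers $P_nF$ from discrete approximations for an arbitrary functor.

\subsection{Functors that do not commute with realizations}
We write $H$ for the Eilenberg--Mac Lane spectrum functor.

\begin{ex}\label{e:H0}
Let $\C$ be unbased spaces, so that $A=\emptyset$ and $B=*$, and let $F(X)=H(H_0(X;\mathbb Z))$. This functor preserves finite coproducts, so it has degree $1$, and $\Gamma_nF(\emptyset)\simeq F(\emptyset)\simeq0$ for $n\geq1$. On the other hand, $X*U*U'$ is connected when $U$ and $U'$ are nonempty. So $T_n^2F$ is constant with value $H\mathbb Z$, and $P_nF(\emptyset)\simeq H\mathbb Z$.
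\end{ex}

\begin{rem}
This example contradicts Theorem 6.9, Lemma 6.11 and Theorem 6.13(2) of \cite{BJM}, as well as the case $k=1$ of Proposition B.1 there. The proof of Lemma 6.11 uses an equivalence $cr_{n+1}T_nF\simeq T_ncr_{n+1}F$. This is not available, because $X\mapsto X*U$ does not preserve coproducts in the unbased setting. In the example, $T_1F$ is $0$ at $\emptyset$ and $H\mathbb Z$ elsewhere, so it does not have degree $1$. Theorem 6.5 and Corollary 6.8 of \cite{BJM} are not affected.
\end{rem}

\begin{thm}\label{t:dichotomy}
Fix $n\geq1$. The following conditions on $\C$ are equivalent.
\begin{enumerate}
\item The comparison map $\Gamma_nF(A)\to P_nF(A)$ is an equivalence for every $F:\C\to\Sp$.
\item Every functor $h$ from $\C$ to abelian groups that preserves finite coproducts has $h(B)=0$.
\item For every $F:\C\to\Sp$, the maps $\Gamma_nF(A)\to F(B)$ and $P_nF(A)\to F(B)$ are equivalences.
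\end{enumerate}
\end{thm}

The following lemma generalizes the calculation in Example \ref{e:H0}; compare also \cite[Example 6.12]{BJM}.

\begin{lem}\label{l:bounded}
If $F:\C\to\Sp$ has $\pi_iF(X)=0$ for all $X$ and all $i>0$, then $P_nF$ is constant with value $F(B)$.
\end{lem}

\begin{proof}
Suppose that $G(B)\simeq0$ and that $G$ has homotopy only in degrees $\leq d$. The limit $T_nG(X)$ has a finite filtration with layers $\Omega^{|U|-1}G(X*U)$, $U\neq\emptyset$. The layers with $|U|=1$ vanish. So $T_nG$ has homotopy only in degrees $\leq d-1$, and $T_nG(B)\simeq0$. Iterating gives $P_nG\simeq0$. Apply this to $G=\fib(F\to F(B))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dichotomy}]
Clearly (3) implies (1). Assume (1), and let $h$ preserve finite coproducts. Then $F=Hh$ has degree $1$, so $\Gamma_nF(A)\simeq F(A)\simeq0$. By Lemma \ref{l:bounded}, $P_nF(A)\simeq Hh(B)$. This proves (2).

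Assume (2). We show by induction on $m\geq1$ that $G(A)\to G(B)$ is an equivalence for every $G:\C\to\Sp$ of degree $m$. Applied to $\Gamma_nF$ and $P_nF$, this gives (3). If $m=1$, then $X\mapsto\pi_i\cofib(G(A)\to G(X))$ preserves finite coproducts by Lemma \ref{l:degree}, so it vanishes at $B$.

Let $m\geq2$ and fix $X$. The functor
\[
Y\mapsto\cofib\big(G(X\sqcup Y)\to G(X\sqcup Y\sqcup B)\big)
\]
has degree $m-1$, as one sees by testing the degree $m$ functor $G(X\sqcup-)$ on tuples with last entry $A$. By induction it inverts $A\to B$. That is, $G$ preserves the pushout of $X\sqcup B\leftarrow X\to X\sqcup B$ for every $X$. Pasting these squares shows that the functor $G'(S)=G(B\otimes S)$ on $\Fin$ satisfies $G'(S\sqcup S')\simeq G'(S)\sqcup_{G'(\emptyset)}G'(S')$. So $G'$ has degree $1$. By Proposition \ref{p:formal} and the case $m=1$,
\[
G(A)\simeq\Gamma_1G'(\emptyset)\simeq\Gamma_1G(A)\simeq\Gamma_1G(B)\simeq G(B).\qedhere
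\]
\end{proof}

\begin{ex}
For spaces factoring $f:A\to B$, these conditions hold exactly when $f$ is acyclic. If $f$ is not acyclic, take $h(X)=H_i(X,A;\mathcal L)$ for a suitable $i$ and local system $\mathcal L$ on $B$. If $f$ is acyclic, the fold map $B\sqcup_AB\to B$ is an equivalence, since its fibers are the suspensions of those of $f$. Then addition $h(B)\oplus h(B)\to h(B)$ is an isomorphism, so $h(B)=0$. For spectra factoring $f$, the functors $\pi_i(X/A)$ show that the conditions hold only when $f$ is an equivalence.
\end{ex}

For an individual functor $F:\C\to\Sp$, the error in (II) can be described exactly. Put $F_B(K)=F(B\otimes K)$ for finite spaces $K$. Let $F_B'$ be the left Kan extension of $F_B|_{\Fin}$, so that $F_B'(|K_\bullet|)\simeq|F(B\otimes K_\bullet)|$. Let $\Lambda F$ be the cofiber of $F_B'\to F_B$.

\begin{prop}
There is a cofiber sequence
\[
\Gamma_nF(A)\longrightarrow P_nF(A)\longrightarrow P_n(\Lambda F)(\emptyset).
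\]
\end{prop}

\begin{proof}
The functor $F_B'$ commutes with finite realizations \cite[Proposition 5.5.8.15]{HTT} and agrees with $F_B$ on $\Fin$. By Proposition \ref{p:formal}(1) and Theorem \ref{t:main}, $\Gamma_nF(A)\simeq\Gamma_nF_B'(\emptyset)\simeq P_nF_B'(\emptyset)$. By (G3), $P_nF(A)\simeq P_nF_B(\emptyset)$. By naturality, the comparison map corresponds to $P_nF_B'(\emptyset)\to P_nF_B(\emptyset)$. The claim follows since $P_n$ is exact.
\end{proof}

\subsection{Recovering Goodwillie's tower}
Let $F:\C\to\D$ be a functor to any target. Define
\[
W_nF(X)=\Gamma_n\big(F(X*-)\big)(\emptyset),
\]
where $F(X*-)$ is regarded as a functor on $\Fin$. There is a natural map $F\to W_nF$. The functor $X*-:\Fin\to\C_{X/}$ preserves finite coproducts and terminal objects. By Proposition \ref{p:formal}(1), $W_nF(X)$ is thus the value at the initial object of the degree $n$ approximation to $F$ on $\C_{X/}$. For spectra, it is the object written $\Gamma_n^\beta F(X)$ in \cite[Theorem 6.13]{BJM}. If $F$ is $n$-excisive, then $F(X*-)$ has degree $n$, and so $F\simeq W_nF$. For any $F$ we therefore have maps $W_n^kF\to W_n^kP_nF\simeq P_nF$.

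\begin{thm}\label{t:iterate}
Let $F:\C\to\D$ be a functor to a target.
\begin{enumerate}
\item The colimit of $F\to W_nF\to W_n^2F\to\cdots$ is $P_nF$.
\item If $\D=\E$ and $F$ commutes with finite realizations, then $W_nF\to P_nF$ is an equivalence on $\C^+$, and $W_n^2F\to P_nF$ is an equivalence on $\C$.
\item If $\D$ is as in Corollary \ref{c:algebraic} and $F$ commutes with finite realizations, then $W_nF\simeq P_nF$.
\end{enumerate}
\end{thm}

Part (2) needs no filling hypothesis because of the following observation.

\begin{lem}\label{l:suspension}
Let $F:\C\to\E$ commute with finite realizations. If $\Sigma Z$ is a suspension in the pointed category $\C_{B/}$, then $F(\Sigma Z)\to F(B)$ is connected.
\end{lem}

\begin{proof}
Let $S^1_\bullet=\Delta^1/\partial\Delta^1$. The pushout of
\[
Z\otimes S^1_\bullet\longleftarrow Z\sqcup_B(B\otimes S^1_\bullet)\longrightarrow B
\]
is a finite simplicial object of $\C$, with $B$ in degree $0$ and with realization $\Sigma Z$. So the section $F(B)\to F(\Sigma Z)$ is surjective.
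\end{proof}

\begin{proof}[Proof of Theorem \ref{t:iterate}]
(1) Define $\Phi:\Fin\to\Fun(\C,\D)$ by $\Phi(S)=F(-*S)$. Then $F\to W_nF$ is the map $\Phi(\emptyset)\to\Gamma_n\Phi(\emptyset)$. The $n$-excisive functors form a reflective subcategory closed under finite limits and sequential colimits. They therefore form a target, and by (G1) the reflection $P_n$ is an admissible functor to it. By (G3), $P_n\Phi(S)\simeq(P_nF)(-*S)$, and this has degree $n$ in $S$. By Proposition \ref{p:formal}(1), $P_n$ inverts $\Phi\to\Gamma_n\Phi$. So $P_n$ inverts $F\to W_nF$ for every $F$, and hence it inverts $F\to\colim_kW_n^kF$.

It remains to show that this colimit is $n$-excisive. The degree $n$ condition at the tuple $(\emptyset,\dots,\emptyset)$ gives $W_nF\simeq\lim_{U\neq\emptyset}\Gamma_n\Phi(U)$. So $F\to W_nF$ factors through $\lim_{U\neq\emptyset}\Phi(U)=T_nF$. If $\X$ is a strongly cocartesian $J$-cube, (G2) shows that each map $W_n^kF(\X)\to W_n^{k+1}F(\X)$ factors through a cartesian cube. The colimit of these cubes is therefore cartesian.

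(2) and (3). Fix $X$, and regard $G=F(X*-)$ as a functor on finite spaces. The pushout that defines the join shows that $X*-$ preserves finite simplicial objects and their realizations. So $G$ commutes with finite realizations. By (G3) and Proposition \ref{p:formal}(1), the map $W_nF(X)\to P_nF(X)$ is the comparison map $\Gamma_nG(\emptyset)\to P_nG(\emptyset)$. Part (3) now follows from Corollary \ref{c:algebraic}.

For (2), suppose that $X\in\C^+$ and choose a map $B\to X$. For a nonempty finite set $S$, the object $X*S$ is a coproduct in $\C_{B/}$ of $|S|-1$ copies of $\Sigma X$, and hence is a suspension. By Lemma \ref{l:suspension}, $G(S)\to G(*)$ is connected. So $G|_{\Fin}$ fills split cubes by Proposition \ref{p:examples}. Theorem \ref{t:main}, with $\T=\Fin$, gives $W_nF(X)\simeq P_nF(X)$.

Finally, $X*S$ lies in $\C^+$ for every $X\in\C$ and every nonempty $S$. By Proposition \ref{p:formal}(2), $W_n$ therefore inverts every map that is an equivalence on $\C^+$. Hence $W_n^2F\simeq W_nP_nF\simeq P_nF$.
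\end{proof}

We end with two examples showing that, for each $n\geq1$, the numbers of iterations in (1) and (2) are optimal. In both, $\C$ is the category of unbased spaces.

\begin{ex}\label{e:subsets}
For a set $S$, let $p(S)$ be the set of its finite subsets, made into a functor by direct image. Let $F$ be the extension of $p|_{\Fin}$ to an endofunctor of spaces that preserves sifted colimits, so that $F(|K_\bullet|)\simeq|p(K_\bullet)|$. Since $p(S\sqcup S')=p(S)\times p(S')$, the restriction of $F$ to $\Fin$ has degree $1$. Thus $W_nF(\emptyset)\simeq\Gamma_nF(\emptyset)\simeq p(\emptyset)$ is a point.

We compute $P_nF$ using the argument that proves the contractibility of the Ran space \cite[\S 3.4.1]{BD}. Model a connected space by a simplicial set $K_\bullet$ with one vertex. The nonempty subsets form a simplicial set $R\subseteq p(K_\bullet)$ with one vertex. Union is an associative, commutative and idempotent operation on $R$. On each homotopy group it is given by $(a,b)\mapsto\varphi(a)\varphi(b)$ for an endomorphism $\varphi$. Associativity gives $\varphi\circ\varphi=\varphi$, and idempotence gives $a=\varphi(a)^2$. Applying $\varphi$ to the last equation gives $\varphi(a)=1$, and so $a=1$. Hence $R$ is contractible, and $F(X)\simeq F(*)=S^0$ for connected $X$.

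As in Example \ref{e:H0}, $T_n^2F$ is constant, and $P_nF(\emptyset)\simeq S^0$. So neither $W_nF$ nor $\Gamma_nF$ is equivalent to $P_nF$, although $F$ commutes with all realizations.
\end{ex}

\begin{ex}\label{e:infinite}
Let $F(X)=H\big(\bigoplus_{i\geq-1}\widetilde H_i(X;\mathbb Z)\big)$, with the convention that $\widetilde H_{-1}(\emptyset)=\mathbb Z$. Then $P_nF\simeq0$ by Lemma \ref{l:bounded}. For nonempty finite sets $S$, there are natural isomorphisms $\widetilde H_i(X*S)\cong\widetilde H_{i-1}(X)\otimes\widetilde H_0(S)$. They give equivalences
\[
F(X*S)\simeq\fib\big(F(X)\otimes S\to F(X)\big),
\]
which are natural in $X$ and $S$ because both sides are discrete spectra. The right side is defined for all finite sets $S$, has degree $1$ in $S$, and has value $\Omega F(X)$ at $\emptyset$. By Proposition \ref{p:formal}(2), $W_nF\simeq\Omega F$. Hence $W_n^kF(\emptyset)\simeq\Omega^kH\mathbb Z$ for all $k$, and no finite iterate of $W_n$ gives $P_nF$.
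\end{ex}

\end{document}
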